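\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}
\allowdisplaybreaks

\DeclareMathOperator{\prank}{prank}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ol}{\overline}

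\begin{document}

\begin{center}\Large\bfseries\scshape A Classification of Approximately Symmetric Forms\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A $k$-linear form on $\F_p^n$ is \emph{$r$-approximately symmetric} if every permutation of its variables changes it by a form of partition rank at most $r$. Tidor conjectured that such a form lies within partition rank $r^{O(1)}$ of a symmetric one. Mili\'cevi\'c disproved this for $p=2$, $k=4$, with an example at distance $\Omega(\sqrt[3]{n})$ from the symmetric forms. We decide the conjecture for all $p$ and $k$. It is true, with polynomial bounds, unless $p=2$ and $k\geq 4$ is even. In each remaining case we construct $O_k(1)$-approximately symmetric forms at distance $\Omega_k(n)$ from the symmetric forms, which is the largest possible order. We also prove that the construction gives every approximately symmetric form, up to a symmetric form and an error of partition rank $r^{O(1)}$.
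\end{abstract}

\section{Introduction}

The inverse theorem for the Gowers uniformity norms on $G=\F_p^n$, due to Bergelson, Tao and Ziegler~\cite{BTZ} and Tao and Ziegler~\cite{TZ}, says that a bounded function with large $\mathsf{U}^{k+1}$ norm correlates with the phase of a non-classical polynomial of degree at most $k$. The quantitative proofs of Gowers and Mili\'cevi\'c~\cite{GM} and of Mili\'cevi\'c~\cite{QP} first show that the $k$-fold multiplicative derivative of the function correlates with the phase of a multilinear form $\alpha\colon G^k\to\F_p$. Since derivatives of polynomials are symmetric, one must then replace $\alpha$ by a nearby symmetric form. The present paper is about this step.

Nearness is measured by Naslund's \emph{partition rank}~\cite{Naslund}. For a multilinear form $\alpha$ on $G^k$, $\prank\alpha$ is the smallest number of products $\beta(x_I)\gamma(x_{[k]\setminus I})$ whose sum is $\alpha$, where $\beta,\gamma$ are multilinear and $\emptyset\neq I\subsetneq[k]$ may vary from term to term. We call $\alpha$ \emph{$r$-approximately symmetric} if $\prank(\alpha-\tau\alpha)\leq r$ for every permutation $\tau$ of the variables, and we put
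\[\dist\alpha=\min\{\prank(\alpha-\sigma)\colon\sigma\text{ is a symmetric multilinear form}\}.\]
Throughout, implicit constants may depend on $p$ and $k$, but never on $n$ or $r$.

A symmetry argument of Green and Tao~\cite{GT} shows that the form $\alpha$ arising in the inverse problem is approximately symmetric. If $p>k$, averaging over $\Sym_k$ then gives $\dist\alpha\leq k!\,r$.

\medskip
\noindent\textbf{Earlier work in low characteristic.} Averaging is unavailable when $p\leq k$. Tidor~\cite{Tidor} proved that $\dist\alpha\leq 15r$ for trilinear forms in any characteristic, and proposed the following.

\begin{conjecture}[Tidor~\cite{Tidor}]\label{conj}
If $r\geq2$ and $\alpha\colon G^k\to\F_p$ is an $r$-approximately symmetric multilinear form, then $\dist\alpha\leq r^{O(1)}$.
\end{conjecture}

Mili\'cevi\'c~\cite{FarSymm} refuted this for $(p,k)=(2,4)$ by showing that the form
\begin{equation}\label{phi}
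\phi(x,y,z,w)=\sum_{1\leq i<j\leq n}(x_iy_jz_jw_i+x_jy_iz_jw_i+x_jy_jz_iw_i)
\end{equation}
on $\F_2^n$ is $3$-approximately symmetric and has $\dist\phi=\Omega(\sqrt[3]{n})$. He later showed~\cite{U56} that for $(p,k)=(2,5)$ the distance is bounded in terms of $r$, by a tower of exponentials of bounded height. To our knowledge, no other case with $k\geq 4$ and $p\leq k$ has been decided.

\medskip
\noindent\textbf{Results.} Our first theorem gives counterexamples for every even $k\geq4$. The order of the bound is optimal, since every form on $G^k$ has partition rank at most $n$.

\begin{theorem}\label{thmA}
Let $p=2$ and $k=2m\geq4$. For every $n$ there is a $\binom{k-2}{m-1}$-approximately symmetric multilinear form $\alpha\colon G^k\to\F_2$ with
\[\dist\alpha\geq\frac{n}{4(k-2)}-O(1).\]
For $k=4$, the form~\eqref{phi} is $2$-approximately symmetric and $\dist\phi\geq n/8-1$.
\end{theorem}

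There are no counterexamples for any other pair $(p,k)$.

\begin{theorem}\label{thmB}
Conjecture~\ref{conj} is true if $p$ is odd, if $k$ is odd, or if $k=2$.
\end{theorem}

To prove Theorem~\ref{thmA} we attach, in \S\ref{secExample}, an explicit form $\Phi^\rho$ in $2m$ variables to each symmetric form $\rho$ in $m$ variables over $\F_2$. These forms account entirely for the failure of the conjecture.

\begin{theorem}\label{thmC}
Let $p=2$, $k=2m\geq4$ and $r\geq2$. For every $r$-approximately symmetric multilinear form $\alpha\colon G^k\to\F_2$ there is a symmetric multilinear form $\rho\colon G^m\to\F_2$ such that $\dist(\alpha-\Phi^\rho)\leq r^{O(1)}$.
\end{theorem}

Moreover, each of $\dist\Phi^\rho$ and $\prank\rho$ is at most a polynomial in the other, by Theorem~\ref{tools}\textbf{(ii)}, Proposition~\ref{lower} and Lemma~\ref{additive} below. Thus the single form $\rho$ decides whether $\alpha$ is close to a symmetric form.

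The proofs pass through the fact that there is never an obstruction if at least one variable is left out of the symmetrization.

\begin{theorem}\label{thmD}
Let $p$ be any prime, $1\leq a<k$ and $r\geq2$. Suppose that a multilinear form $\alpha\colon G^k\to\F_p$ satisfies $\prank(\alpha-\tau\alpha)\leq r$ for all permutations $\tau$ of its first $a$ variables. Then $\prank(\alpha-\sigma)\leq r^{O(1)}$ for some multilinear form $\sigma$ that is symmetric in the first $a$ variables.
\end{theorem}

For $p=2$, the cases $a=2$ and $(a,k)=(4,5)$ were obtained in~\cite{U56}, with bounds involving iterated exponentials.

We do not determine the best exponent in Theorems~\ref{thmB}--\ref{thmD}. Chen and Ye~\cite{ChenYe} recently showed that partition rank and analytic rank are linearly related, but our argument has polynomial losses elsewhere, and we leave open whether $O(r)$ holds. Nor do we deduce an inverse theorem in low characteristic, for which a stronger property than symmetry is needed~\cite{Tidor}.

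\medskip
\noindent\textbf{Proof overview.} The lower bound in Theorem~\ref{thmA} uses no regularity lemma. From a short decomposition of $\Phi^\rho-\sigma$ we produce a dense variety on which $\rho$ vanishes, and one Fourier expansion shows that this is impossible if $\rho$ has high rank.

For the positive results we symmetrize one variable at a time, as in~\cite{U56}. We write the differences between permuted copies of $\alpha$ as sums of products of at least $j$ factors, and raise $j$ from $2$ to $k+1$ by corrections of low rank. The main tool, Lemma~\ref{slices}, says that modulo products of $j+1$ factors such a sum has a well-defined leading term, whose factors can be taken to be slices of the form itself. The factors therefore inherit its \emph{exact} symmetries, and the problem reduces to linear algebra. This can only fail when $p=2$, $j=2$ and two equal factors are interchanged, which is the obstruction $\rho$. The principle that forms of high rank behave like free variables is familiar from work on Stillman's conjecture, see for instance~\cite{ESS}, although we use no results from there.

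\section{Preliminaries}

\noindent\textbf{Notation.} Let $G=\F_p^n$ and $\omega=e^{2\pi i/p}$. For a finite non-empty set $B$, let $\cM^B$ be the space of multilinear forms in the variables $x_B=(x_b)_{b\in B}\in G^B$. A bijection $\tau\colon B\to B'$ maps $\cM^B$ to $\cM^{B'}$ by renaming $x_b$ as $x_{\tau b}$. If $\pi$ is a partition of $X$, multiplication identifies $\bigotimes_{B\in\pi}\cM^B$ with $\cM^X$. A \emph{$\pi$-product} is a form $\prod_{B\in\pi}f_B(x_B)$, and $\pi(u)$ denotes the block containing $u$. A \emph{slice} of $f\in\cM^X$ on $B$ is a form in $\cM^B$ obtained by fixing the variables outside $B$.

\medskip
\noindent\textbf{Analytic rank.} Following Gowers and Wolf~\cite{GW}, put $\bias f=\ex_x\omega^{f(x)}$ and $\arank f=-\log_p\bias f$. A non-zero form in one variable has infinite analytic rank and, by convention, infinite partition rank. We use three known results.

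\begin{theorem}\label{tools}
Let $f,g$ be multilinear forms in the same set of at most $k$ variables.
\begin{itemize}
\item[\textbf{(i)}] \textup{(Lovett~\cite{Lovett})} $\arank(f+g)\leq\arank f+\arank g$.
\item[\textbf{(ii)}] \textup{(Janzer~\cite{Janzer}, Mili\'cevi\'c~\cite{LukaRank})} $\prank f\leq(2+\arank f)^{O(1)}$.
\item[\textbf{(iii)}] \textup{(Warning~\cite{Warning})} If polynomials on $\F_p^N$ whose degrees add up to at most $D$ have a common zero, then their common zero set has density at least $p^{-D}$.
\end{itemize}
\end{theorem}

The next lemma is standard; see~\cite{Lovett}.

\begin{lemma}\label{multiaffine}
If $Q\colon G^B\to\F_p$ is affine in each variable and $f\in\cM^B$ is its part of degree $|B|$, then $|\ex\omega^Q|\leq\bias f$.
\end{lemma}

\begin{proof}
Let $Q_b$ be the part of $Q$ that is linear in $x_b$. Averaging over $x_b$ first shows that $|\ex\omega^Q|$ is at most the probability that $Q_b$ vanishes identically in $x_b$, which is $\ex\omega^{Q_b}$. Repeat this for each $b\in B$.
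\end{proof}

\noindent\textbf{Prescribing values of forms.} The following is a variant of Lemma 2.5 of Gowers and Mili\'cevi\'c~\cite{GMext}.

\begin{lemma}\label{points}
Let $R\geq2$ and let $\pi$ be a partition of a set $X$ with $|X|\leq k$. For $B\in\pi$ let $W^B\leq\cM^B$ have dimension at most $R$. Let $g_i\in\cM^{D_i}$ be at most $R$ forms, where no $D_i\subseteq X$ contains a block of $\pi$. Then there are subspaces $L^B\leq W^B$, all of whose elements have partition rank at most $R^{O(1)}$, with the following property. For any linear functionals $\nu_B$ on $W^B$ vanishing on $L^B$, there is $x\in G^X$ such that
\[g_i(x_{D_i})=0\ \text{ for all }i,\qquad h(x_B)=\nu_B(h)\ \text{ for all }B\in\pi,\ h\in W^B.\]
\end{lemma}

\begin{proof}
Put $t=k(k+2)R+1$ and let $L^B$ be spanned by the elements of $W^B$ of analytic rank at most $t$. Since $\dim L^B\leq R$, the bound on the partition rank follows from Theorem~\ref{tools}\textbf{(ii)}. Let $\Sigma$ be the common zero set of the $g_i$ and the spaces $L^B$. It contains $0$ and is defined by at most $(k+1)R$ equations of degree at most $k$, so its density is at least $p^{-k(k+1)R}$.

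Let $h_1,\dots,h_s$, where $s\leq kR$, list bases of complements of the $L^B$ in the $W^B$, and let $\nu_1,\dots,\nu_s$ be their prescribed values. The points we seek have density
\[p^{-s}\sum_{\lambda\in\F_p^s}\omega^{-\lambda\cdot\nu}\ex_x 1_\Sigma(x)\,\omega^{\lambda\cdot h(x)}.\]
Let $\lambda\neq0$, and choose $B$ such that $\lambda_l\neq0$ for some $h_l\in W^B$. Expand $1_\Sigma$ as an average of phases of linear combinations of its defining forms. As a function of $x_B$, each resulting exponent is multiaffine with top part in $W^B\setminus L^B$, because no $D_i$ contains $B$. By Lemma~\ref{multiaffine} the term indexed by $\lambda$ has modulus at most $p^{-t}$. Hence the density is at least $p^{-s}(p^{-k(k+1)R}-p^{s-t})>0$.
\end{proof}

\section{Examples}\label{secExample}

In this section $p=2$, $k=2m\geq4$, and $\rho$ is a symmetric multilinear form in $m$ variables. For $u,v\in[k]$ define
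\[\kappa_{uv}(x)=\sum_{\substack{B\subset[k],\ |B|=m\\u\in B,\ v\notin B}}\rho(x_B)\rho(x_{[k]\setminus B}).\]
For $u\neq v$ this is a sum of $K=\binom{k-2}{m-1}$ products, one for each balanced bipartition separating $u$ from $v$.

\begin{lemma}\label{construction}
There are multilinear forms $\Phi_1,\dots,\Phi_k$ on $G^k$ such that $\tau\Phi_u=\Phi_{\tau u}$ and $\Phi_u+\Phi_v=\kappa_{uv}$ for all $\tau\in\Sym_k$ and $u,v\in[k]$.
\end{lemma}

\begin{proof}
Clearly $\tau\kappa_{uv}=\kappa_{\tau u,\tau v}$ and $\kappa_{uv}=\kappa_{vu}$. A bipartition separates an even number of the pairs $uv,vw,uw$, so $\kappa_{uv}+\kappa_{vw}=\kappa_{uw}$. Also $\kappa_{uv}(x)=0$ whenever $x_u=x_v$. Indeed, if $u\neq v$ and $[k]\setminus\{u,v\}=A\sqcup A'$ with $|A|=|A'|$, then $A\neq A'$ because $m\geq2$, and the terms $B=A\cup\{u\}$ and $B=A'\cup\{u\}$ cancel.

Let $e_1,\dots,e_n$ be the standard basis of $G$ and set
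\[\Phi_u(e_{i_1},\dots,e_{i_k})=\kappa_{uv}(e_{i_1},\dots,e_{i_k}),\qquad\text{where }i_v=\max\{i_1,\dots,i_k\}.\]
By the properties above, this is independent of the choice of $v$, and both required identities hold on tuples of basis vectors. Extend multilinearly.
\end{proof}

We write $\Phi^\rho_u$ when $\rho$ needs to be specified, and define $\Phi^\rho=\Phi^\rho_k$. This form is symmetric in its first $k-1$ variables and is $K$-approximately symmetric.

\begin{proposition}\label{lower}
We have $\displaystyle\dist\Phi^\rho\geq\frac{\arank\rho}{4(k-2)}-\frac K2$.
\end{proposition}

\begin{proof}
Let $\sigma$ be symmetric and let $\beta=\Phi^\rho+\sigma$ be a sum of $r$ products of two factors. Write $y=(x_1,\dots,x_m)$ and $z=(x_{m+1},\dots,x_k)$. Say that $s$ of these products have the shape $f_i(y)h_i(z)$. Since $\beta(y,z)+\beta(z,y)=\kappa_{mk}$, the form
\begin{equation}\label{swap}
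\rho(y)\rho(z)+\sum_{i\in[s]}\big(f_i(y)h_i(z)+h_i(y)f_i(z)\big)
\end{equation}
is a sum of $2(r-s)+K-1$ products, none of which splits the variables into $y$ and $z$. Each of these has a factor $g_l$ that involves neither all of $y$ nor all of $z$.

Let $\Sigma\subseteq G^k$ be defined by the $2r+K$ equations
\[g_l=0,\qquad f_i(y)=f_i(z),\qquad h_i(y)=h_i(z),\qquad\rho(y)=\rho(z).\]
They have degree at most $k-2$, so the density $\delta$ of $\Sigma$ is at least $2^{-(k-2)(2r+K)}$ by Theorem~\ref{tools}\textbf{(iii)}. On $\Sigma$ the form~\eqref{swap} vanishes and also equals $\rho(y)^2=\rho(y)$. Therefore $\delta=\ex 1_\Sigma\,(-1)^{\rho(y)}$. Expanding $1_\Sigma$ shows that $\delta$ is an average of quantities
\[\ex_{y,z}(-1)^{(\rho+\gamma)(y)+\gamma(z)+\sum_l\mu_lg_l},\]
where $\gamma$ is a linear combination of $\rho$, the $f_i$ and the $h_i$. Apply Lemma~\ref{multiaffine} once in $y$ and once in $z$. Each quantity is at most $\min\{\bias(\rho+\gamma),\bias\gamma\}$, which is at most $2^{-(\arank\rho)/2}$ by Theorem~\ref{tools}\textbf{(i)}. Thus $(k-2)(2r+K)\geq\frac12\arank\rho$.
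\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Identify $G$ with $\F_{2^n}$ and take $\rho=\operatorname{Tr}(x_1\cdots x_m)$. Its bias is the probability that $x_1\cdots x_{m-1}=0$, so $\arank\rho\geq n-\log_2(m-1)$. Proposition~\ref{lower} gives the first assertion.

For $k=4$ take instead $\rho(x,y)=\sum_ix_iy_i$, so that $\arank\rho=n$ and $K=2$. By definition, $\Phi^\rho(e_{i_1},\dots,e_{i_4})=1$ exactly when the indices are $i,i,j,j$ in some order, with $i<j$ and $i_4=i$. Hence $\Phi^\rho=\phi$.
\end{proof}

\section{Leading terms}

From now on $r\geq2$, and a quantity is \emph{small} if it is at most $r^{O(1)}$. The exponent may grow from one step to the next, by an amount depending only on its previous value, $p$ and $k$. There will be $O(1)$ such steps.

Our variables are indexed by $X=[a]\sqcup S$, where $|X|=k$ and $a\geq2$. The group $\Sym_a$ acts on $X$, fixing $S$ pointwise. We write $f\in\cF_j$ if $f\in\cM^X$ is a sum of a small number of $\pi$-products, for various $\pi$ with at least $j$ blocks. Thus $f\in\cF_2$ means that $\prank f$ is small, and $f\in\cF_{k+1}$ means that $f=0$.

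\medskip
\noindent\textbf{Frames.} A \emph{frame} consists of subspaces $N^B\leq W^B\leq\cM^B$, for $\emptyset\neq B\subsetneq X$, such that
\begin{itemize}
\item $\dim W^B$ is small, and every element of $N^B$ has small partition rank;
\item $\tau W^B=W^{\tau B}$ and $\tau N^B=N^{\tau B}$ for all $\tau\in\Sym_a$.
\end{itemize}
We may \emph{enlarge} a frame by adding a small number of arbitrary forms to the $W^B$, and a small number of forms of small partition rank to both the $N^B$ and the $W^B$. We then take $\Sym_a$-translates and linear spans, and the result is again a frame. A bar denotes the image in $\ol W^B=W^B/N^B$.

Let $2\leq j\leq k$. An element
\[\bff=(\bff^\pi)_\pi\in\bigoplus_{|\pi|=j}\ \bigotimes_{B\in\pi}\ol W^B\]
is a \emph{leading term} of $f$ at level $j$ if $f-\sum_\pi\tilde f^\pi\in\cF_{j+1}$, where $\tilde f^\pi\in\bigotimes_{B\in\pi}W^B$ lifts $\bff^\pi$. The choice of lifts is immaterial, because two lifts differ by a small number of $\pi$-products with a factor in some $N^B$, and these lie in $\cF_{j+1}$. Any $f\in\cF_j$ has a leading term once the factors in its decomposition are added to the frame. Leading terms may be added, permuted by $\Sym_a$, and carried to an enlarged frame by the natural maps between the quotients. We keep the same notation for them after an enlargement.

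For $Z\leq\ol W^B$, we say that \emph{the $B$-factor of $\bff^\pi$ lies in $Z$} if $\bff^\pi\in Z\otimes\bigotimes_{B'\neq B}\ol W^{B'}$. If the $B$-factor lies in $Z^B$ for every $B\in\pi$, then $\bff^\pi\in\bigotimes_BZ^B$.

\begin{lemma}[Factors are slices]\label{slices}
Let $\bff$ be a leading term of $f$ at level $j\geq2$. After the frame is enlarged, for every $\pi$ with $j$ blocks and every $B\in\pi$, the $B$-factor of $\bff^\pi$ lies in the span of the images of a small number of slices of $f$ on $B$.
\end{lemma}

\begin{proof}
The conclusion survives further enlargements, so it suffices to treat one pair $\pi,B$. The form $f$ is the sum of a lift $\tilde f^\pi$ and a small number of $\pi'$-products with $\pi'\neq\pi$ and $|\pi'|\geq j$. If every block of $\pi'$ contained a block of $\pi$, then $|\pi'|\geq|\pi|$ would force $\pi'=\pi$. So each of these products has a factor $g_i\in\cM^{D_i}$ such that $D_i$ contains no block of $\pi$.

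Apply Lemma~\ref{points} to the partition $\pi\setminus\{B\}$ of $X\setminus B$, the spaces $W^{B'}$, and those $g_i$ for which $D_i\cap B=\emptyset$. Let $h_{B',1},h_{B',2},\dots$ be a basis of a complement of $L^{B'}$ in $W^{B'}$. Up to terms with a factor in some $L^{B'}$, we have
\[\tilde f^\pi=\sum_{l=(l_{B'})}f_l(x_B)\prod_{B'\neq B}h_{B',l_{B'}}(x_{B'}),\qquad f_l\in W^B.\]
For each $l$, the lemma gives a point of $G^{X\setminus B}$ at which the $h_{B',l_{B'}}$ equal $1$, while the other $h$'s, the spaces $L^{B'}$ and the selected $g_i$ vanish. At this point the slice of $\tilde f^\pi$ is $f_l$. Each of the other products either vanishes there or has $\emptyset\neq D_i\cap B\neq B$, in which case its slice has partition rank at most $1$. Hence $f_l$ differs from a slice of $f$ by a form of small partition rank. Add these differences to $N^B$, and add each $L^{B'}$ to $N^{B'}$.
\end{proof}

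Taking $f=0$ shows that a leading term of the zero form vanishes in an enlarged frame. This gives the following.

\begin{corollary}\label{relations}
Any $O(1)$ linear relations between forms in $\cF_j$ and their $\Sym_a$-translates also hold between their leading terms at level $j$, after the frame is enlarged.
\end{corollary}

\section{Symmetrizing a proper subset of the variables}

A \emph{family} is a sequence of forms $\alpha_1,\dots,\alpha_a\in\cM^X$ such that $\tau\alpha_u=\alpha_{\tau u}$ for all $\tau\in\Sym_a$. Any form $\alpha$ that is symmetric in $[a-1]$ determines the family $\alpha_u=(u\ a)\alpha$. The \emph{defects} of a family are the forms $c_{uv}=\alpha_u-\alpha_v$. They all vanish exactly when $\alpha_a$ is symmetric in $[a]$. A family has \emph{level $j$} if its defects lie in $\cF_j$. To \emph{correct} a family is to subtract from it a family of forms of small partition rank. Our aim is to correct a family of level $2$ to one of level $k+1$.

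Given a frame, let $A^B\leq W^B$ consist of the forms that are exactly symmetric in $B\cap[a]$. For $u\in B\cap[a]$, let $E^B_u\leq W^B$ consist of those that are exactly symmetric in $(B\cap[a])\setminus\{u\}$. A sequence $\bb_1,\dots,\bb_a$ of elements of $\bigoplus_{|\pi|=j}\bigotimes_{B\in\pi}\ol W^B$ is \emph{admissible} if
\[\tau\bb_u=\bb_{\tau u}\quad\text{and}\quad\bb_u^\pi\in\ol E^{\pi(u)}_u\otimes\bigotimes_{B\in\pi,\ B\neq\pi(u)}\ol A^B\qquad\text{for all }\tau,u,\pi.\]

\begin{lemma}\label{lift}
If $(\bb_u)$ is admissible, there is a family $(\beta_u)$ in $\cF_j$ such that $\bb_u$ is a leading term of $\beta_u$.
\end{lemma}

\begin{proof}
The stabilizer of $B$ in $\Sym_a$ acts trivially on $A^B$, and the stabilizer of $(B,u)$ acts trivially on $E^B_u$. Choose linear right inverses of $A^B\to\ol A^B$ and $E^B_u\to\ol E^B_u$ for one representative of each orbit, and transport them by $\Sym_a$. The resulting maps are well defined and commute with the action. Apply their tensor products to the $\bb_u^\pi$ and sum over $\pi$.
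\end{proof}

Correcting by $(\beta_u)$ changes leading terms $\bc_{uv}$ of the defects into $\bc_{uv}-\bb_u+\bb_v$. We first use this to simplify the defects.

\begin{proposition}\label{reduce}
A family of level $j$, where $2\leq j\leq k$, can be corrected so that in some frame its defects have leading terms $\bc_{uv}$ at level $j$ with the following properties.
\begin{itemize}
\item[\textbf{(i)}] $\bc_{uv}+\bc_{vw}=\bc_{uw}$ and $\tau\bc_{uv}=\bc_{\tau u,\tau v}$ for all $u,v,w\in[a]$ and $\tau\in\Sym_a$.
\item[\textbf{(ii)}] The $B$-factor of $\bc^\pi_{uv}$ lies in $\ol A^B$ if $u,v\notin B$, and in $\ol E^B_u$ if $u\in B$ and $v\notin B$.
\item[\textbf{(iii)}] $\bc^\pi_{uv}=0$ if some block of $\pi$ is contained in $S$.
\item[\textbf{(iv)}] $\bc^\pi_{uv}=0$ if $\pi(u)=\pi(v)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Obtaining (iii).} Fix decompositions of the defects into products with at least $j$ factors, and let $\emptyset\neq C\subseteq S$. Apply Lemma~\ref{points} to the one-block partition of $C$, with $W$ the span of all factors on $C$ and with the $g_i$ being all factors on proper subsets of $C$. We obtain $L\leq W$, a basis $h_1,\dots,h_s$ of a complement of $L$, and points $\theta_1,\dots,\theta_s\in G^C$ at which $L$ and the $g_i$ vanish and $h_l(\theta_{l'})=\delta_{ll'}$. The operator
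\[Pf=\sum_{l\in[s]}h_l(x_C)\,f(\theta_l,x_{X\setminus C})\]
commutes with $\Sym_a$ and produces forms of small partition rank. So we may correct by $(P\alpha_u)$, and the new defects are $c_{uv}-Pc_{uv}$.

Let $f$ be one of the $\pi$-products in the decomposition of $c_{uv}$. There are three cases.
\begin{itemize}
\item If $C\in\pi$, then $f-Pf$ is a $\pi$-product with a factor in $L$, so $f-Pf\in\cF_{j+1}$.
\item If a block of $\pi$ is a proper subset of $C$, then $Pf=0$.
\item Otherwise every block meets $X\setminus C$. Then each term of $Pf$ has $|\pi|+1$ factors, so $Pf\in\cF_{j+1}$.
\end{itemize}
Modulo $\cF_{j+1}$, the correction therefore deletes the products having $C$ as a block and leaves the others alone. After doing this for every $C$ in turn, the defects have leading terms satisfying \textbf{(iii)}.

\textbf{Obtaining (i) and (ii).} Property \textbf{(i)} follows from Corollary~\ref{relations}. The form $c_{uv}$ is symmetric in $[a]\setminus\{u,v\}$, and its slices inherit this symmetry, so \textbf{(ii)} follows from Lemma~\ref{slices}. If $u\neq v$ both lie in $B$, then a slice of $c_{uv}$ on $B$ is $1-(u\ v)$ applied to the corresponding slice of $\alpha_u$. Add these slices of $\alpha_u$ to the frame; they lie in $E^B_u$. We conclude that in this case the $B$-factor of $\bc^\pi_{uv}$ lies in
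\[Z^B_{uv}=(1-(u\ v))\ol E^B_u.\]

\textbf{Obtaining (iv).} The stabilizer of $(B,u,v)$ acts trivially on $Z^B_{uv}$ and on $\ol E^B_u$. As in Lemma~\ref{lift}, we may thus choose linear right inverses $s^B_{uv}\colon Z^B_{uv}\to\ol E^B_u$ of $1-(u\ v)$ that are compatible with $\Sym_a$. Given $\pi$ and $u$, put $B=\pi(u)$ and
\[\bb_u^\pi=(s^B_{uv}\otimes\mathrm{id})\,\bc^\pi_{uv}\qquad\text{for any }v\in(B\cap[a])\setminus\{u\},\]
with $\bb_u^\pi=0$ if there is no such $v$. Another choice $v'$ changes the result by the transposition $(v\ v')$, which acts trivially on $\ol E^B_u$. So $\bb^\pi_u$ is well defined, and by \textbf{(i)} and \textbf{(ii)} the sequence $(\bb_u)$ is admissible. If $u\neq v$ share a block of $\pi$, then
\[\bb^\pi_u-\bb^\pi_v=(1-(u\ v))\bb^\pi_u=\bc^\pi_{uv}.\]
The correction supplied by Lemma~\ref{lift} gives \textbf{(iv)}. It preserves \textbf{(i)} and \textbf{(ii)} by admissibility, and \textbf{(iii)} because $\bb^\pi_u=0$ for the partitions concerned.
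\end{proof}

We call a family, together with such a frame and leading terms, \emph{reduced}. Enlarging the frame keeps it reduced.

In a reduced family only partitions all of whose blocks meet $[a]$ matter. By \textbf{(i)} and \textbf{(iv)}, $\bc^\pi_{uv}$ depends only on $B=\pi(u)$ and $B'=\pi(v)$, so we denote it by $\bc^\pi(B,B')$. By \textbf{(i)} it is fixed by every element of $\Sym_a$ that preserves each block. Let $\ol U^B$ be the space of vectors in $\bigcap_{u\in B\cap[a]}\ol E^B_u$ that are fixed by all permutations of $B\cap[a]$. Then $\ol A^B\leq\ol U^B$, and using \textbf{(ii)} we get
\begin{equation}\label{inU}
\bc^\pi(B,B')\in\bigotimes_{B''\in\pi}\ol U^{B''}.
\end{equation}
If $h\in W^B$ represents a vector of $\ol U^B$, then $h-\tau h\in N^B$ for all permutations $\tau$ of $B\cap[a]$. Thus $h$ is approximately symmetric in $B\cap[a]$, with a small parameter. This is what allows induction on the number of variables.

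\begin{proof}[Proof of Theorem~\ref{thmD}]
We induct on $k$ and, for fixed $k$, on $a$. The case $a=1$ is trivial. For $a\geq2$, the case $a-1$ lets us assume that $\alpha$ is symmetric in $[a-1]$, so it determines a family of level $2$. By Proposition~\ref{reduce}, it suffices to correct a reduced family of level $j\leq k$ to level $j+1$.

Here $S\neq\emptyset$, so fix $s_0\in S$. Let $B\subsetneq X$ contain $s_0$ and meet $[a]$. Since $|B|<k$ and $B\cap[a]\neq B$, the induction hypothesis applies to representatives of a basis of $\ol U^B$. It writes each as the sum of a form symmetric in $B\cap[a]$ and a form of small partition rank. Add these to $W^B$ and $N^B$ respectively, for all such $B$. By~\eqref{inU}, in the enlarged frame the $\pi(s_0)$-factor of every $\bc^\pi(B,B')$ lies in $\ol A^{\pi(s_0)}$. Define
\[\bb^\pi_u=\bc^\pi(\pi(u),\pi(s_0)),\]
with $\bb_u^\pi=0$ if a block of $\pi$ lies in $S$. By \textbf{(i)} and \textbf{(ii)}, this sequence is admissible and $\bb_u-\bb_v=\bc_{uv}$. The correction from Lemma~\ref{lift} makes the leading terms vanish, so the new family has level $j+1$.
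\end{proof}

\section{Symmetrizing all the variables}

Now $a=k$ and $S=\emptyset$. By Theorem~\ref{thmD}, in proving Theorems~\ref{thmB} and~\ref{thmC} we may assume that $\alpha$ is symmetric in $[k-1]$, so that it determines a family of level $2$.

Consider a reduced family. All permutations that carry $[d]$ to $B$ induce the same isomorphism $\ol U^{[d]}\to\ol U^B$. We therefore identify the pairs $\ol A^B\leq\ol U^B$ with $|B|=d$ with a single pair $\ol A_d\leq\ol U_d$, and put $\ol A=\bigoplus_{d<k}\ol A_d$ and $\ol U=\bigoplus_{d<k}\ol U_d$. At level $2$, the leading terms are encoded by one tensor
\[T=\sum_{d=1}^{k-1}T_d\in\ol U\otimes\ol U,\qquad T_d=\bc^{\{B,X\setminus B\}}(B,X\setminus B)\in\ol U_d\otimes\ol U_{k-d}\quad(|B|=d).\]
By Proposition~\ref{reduce}\textbf{(i)}, $T_d$ does not depend on $B$, and interchanging the two tensor factors sends $T$ to $-T$.

No block is distinguished any more, so we select one by ordering a basis.

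\begin{proposition}\label{raise}
A reduced family of level $j\leq k$ can be corrected to level $j+1$ if $j\geq3$. The same is true for $j=2$, provided that
\begin{itemize}
\item[\textbf{(a)}] $T\in\ol A\otimes\ol U+\ol U\otimes\ol A$, and
\item[\textbf{(b)}] $(\nu\otimes\nu)(T)=0$ for every linear functional $\nu$ on $\ol U$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $d$, extend a basis of $\ol A_d$ to a basis of $\ol U_d$, and call the added vectors \emph{exceptional}. Totally order the union of these bases, with the exceptional vectors last. A \emph{labelled partition} $\ell$ is a partition into $j$ blocks together with a basis vector of $\ol U_{|B|}$ for each block $B$. Labelled partitions index a basis of $\bigoplus_\pi\bigotimes_{B\in\pi}\ol U^B$, and $\Sym_k$ permutes this basis.

Let $c^\ell(B,B')\in\F_p$ be the coefficient of $\ell$ in $\bc^\pi(B,B')$, where $\pi$ is the partition underlying $\ell$. These scalars are unchanged when $\Sym_k$ acts on $\ell,B,B'$ simultaneously, and
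\begin{equation}\label{cocycle}
c^\ell(B,B')+c^\ell(B',B'')=c^\ell(B,B'').
\end{equation}
We make two observations about distinct blocks $B,B'$.

\emph{If $B$ and $B'$ have the same label, then $c^\ell(B,B')=0$.} For $j=2$ this follows from \textbf{(b)}. For $j\geq3$, take a third block $B''$. A permutation exchanging $B$ and $B'$ and fixing all other points preserves $\ell$. So $c^\ell(B,B'')=c^\ell(B',B'')$, and~\eqref{cocycle} applies.

\emph{If $c^\ell(B,B')\neq0$, then no other block has an exceptional label, and the least label of $\ell$ is not exceptional.} The first part is Proposition~\ref{reduce}\textbf{(ii)}. The second follows from the first if $j\geq3$, and from \textbf{(a)} if $j=2$.

Let $B_0$ be a block of $\ell$ with the least label, and let the coefficient of $\ell$ in $\bb_u$ be $c^\ell(\pi(u),B_0)$. By the first observation and~\eqref{cocycle}, this is independent of the choice of $B_0$, so $\tau\bb_u=\bb_{\tau u}$. By the second, the coefficient vanishes unless all blocks other than $\pi(u)$ have labels in $\ol A$. Since $\ol U^{\pi(u)}\leq\ol E^{\pi(u)}_u$, the sequence $(\bb_u)$ is admissible. Finally $\bb_u-\bb_v=\bc_{uv}$ by~\eqref{cocycle}, and Lemma~\ref{lift} gives the correction.
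\end{proof}

Alternating Propositions~\ref{reduce} and~\ref{raise} yields the following, for every $p$ and $k$.

\begin{corollary}\label{level3}
If $(\alpha_u)_{u\in[k]}$ is a family of level $3$, then $\dist\alpha_k$ is small.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $p$ be odd and induct on $k$, the case $k=1$ being trivial. Reduce the family at level $2$. By induction, representatives of a basis of each $\ol U_d$ are sums of a symmetric form and a form of small partition rank. After adding these to the frame, we have $T\in\ol A\otimes\ol A$, which gives \textbf{(a)}. Condition \textbf{(b)} holds because $T$ is antisymmetric and $p$ is odd. Proposition~\ref{raise} and Corollary~\ref{level3} finish the proof.

If $p=2$ and $k$ is odd, we average as in~\cite{U56}. The form $\sum_u\alpha_u$ is symmetric, and differs from $\alpha_k$ by $\sum_uc_{uk}$, which has small partition rank.

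If $k=2$, let $P$ be a projection onto the radical of $\alpha(x,y)-\alpha(y,x)$, a subspace of codimension at most $r$. Then $\alpha(Px,Py)$ is symmetric and differs from $\alpha$ by a form of rank at most $2r$.
\end{proof}

\noindent\textbf{The remaining cases.} From here on $p=2$. We first show that $\rho\mapsto\Phi^\rho$ is additive, up to symmetric forms and small errors.

\begin{lemma}\label{additive}
Let $m\geq2$, and let $\rho_1,\dots,\rho_s$ be a small number of symmetric forms in $m$ variables whose sum has small partition rank. Then $\dist(\Phi^{\rho_1}+\dots+\Phi^{\rho_s})$ is small.
\end{lemma}

\begin{proof}
Given symmetric $\rho,\rho'$, put $\beta_u=\sum_{B\ni u,\,|B|=m}\rho(x_B)\rho'(x_{[2m]\setminus B})$. Expanding the definition of $\kappa_{uv}$ shows that the family $\Phi^{\rho+\rho'}_u+\Phi^\rho_u+\Phi^{\rho'}_u+\beta_u$ has zero defects. Hence
\[\dist(\Phi^{\rho+\rho'}+\Phi^\rho+\Phi^{\rho'})\leq4^m.\]
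As $\dist$ is subadditive, it remains to treat one form $\rho$ of small partition rank. Then the defects $\kappa_{uv}$ lie in $\cF_3$, and Corollary~\ref{level3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We induct on $k$. Reduce the family at level $2$. The tensor $T$ is now symmetric.

\begin{claim}\label{conda}
After the frame is enlarged, $T$ satisfies condition \textbf{(a)}.
\end{claim}

\begin{proof}
Apply Theorem~\ref{thmB} or the induction hypothesis to representatives of a basis of each $\ol U_d$. Up to an error of small partition rank, the $i$th representative equals a form $\psi_i$ in $d_i$ variables of the following kind. If $d_i\geq4$ is even, $\psi_i$ is a symmetric form plus $\Phi^{\rho_i}$, for some symmetric $\rho_i$. Otherwise $\psi_i$ is symmetric, and we put $\rho_i=0$. Add the $\psi_i$ and $\rho_i$ to the spaces $W^B$, and the errors to the spaces $N^B$. Then
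\[T=\sum_{i,l}t_{il}\,\ol\psi_i\otimes\ol\psi_l,\qquad t_{il}=t_{li},\qquad t_{il}=0\text{ unless }d_i+d_l=k.\]
For $u\in B$, let $\psi^B_{i,u}$ be $\psi_i$ evaluated at the variables $x_B$, with $x_u$ in the last position. Here and below, a form given the wrong number of variables is read as $0$. By Lemma~\ref{construction}, for distinct $u,v\in B$,
\begin{equation}\label{psidefect}
\psi^B_{i,u}+\psi^B_{i,v}=\sum_{\substack{B=B_1\sqcup B_2\\u\in B_1,\ v\in B_2}}\rho_i(x_{B_1})\rho_i(x_{B_2}).
\end{equation}
For $u\neq v$ define
\[e_{uv}=c_{uv}+\sum_{B\colon u\in B,\ v\notin B}\ \sum_{i,l}t_{il}\,\psi^B_{i,u}\,\psi^{X\setminus B}_{l,v}.\]
The double sum lifts $\bc_{uv}$, so $e_{uv}\in\cF_3$. We also have $e_{uv}=e_{vu}$ and $\tau e_{uv}=e_{\tau u,\tau v}$.

Let $u,v,w$ be distinct and add $e_{uv}$, $e_{uw}$ and $e_{vw}$. The $c$'s cancel. A bipartition with $u,v\in B$ and $w\notin B$ contributes $\sum_{i,l}t_{il}(\psi^B_{i,u}+\psi^B_{i,v})\psi^{X\setminus B}_{l,w}$, and similarly when $u$ or $v$ is the index on its own. By~\eqref{psidefect},
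\begin{align}
e_{uv}+e_{uw}+e_{vw}=\sum_{B_1,B_2,B_3}\sum_{i,l}t_{il}\Big(&\rho_i(x_{B_1})\rho_i(x_{B_2})\psi^{B_3}_{l,w}+\rho_i(x_{B_1})\psi^{B_2}_{l,v}\rho_i(x_{B_3})\nonumber\\
&+\psi^{B_1}_{l,u}\rho_i(x_{B_2})\rho_i(x_{B_3})\Big),\label{cyclic}
\end{align}
where the outer sum is over partitions of $X$ with $u\in B_1$, $v\in B_2$ and $w\in B_3$.

Choose leading terms $\be_{uv}$ of the $e_{uv}$ at level $3$. By Corollary~\ref{relations} we may assume that $\tau\be_{uv}=\be_{\tau u,\tau v}$ and that~\eqref{cyclic} holds for leading terms. Since $e_{uv}$ is symmetric in $X\setminus\{u,v\}$, by Lemma~\ref{slices} we may also assume that the $B$-factor of $\be^\pi_{uv}$ lies in $\ol A^B$ whenever $u,v\notin B$.

Fix an even $d$ with $4\leq d<k$, and a partition $\pi=\{B_1,B_2,B_3\}$ as above with $|B_1|=|B_2|=d/2$. Let $\tau$ be an involution that exchanges $B_1$ and $B_2$, maps $u$ to $v$, and fixes $B_3$ pointwise. Take any functional $\nu$ on $\ol W^{B_1}$ and any functional $\nu'$ on $\ol W^{B_3}$ that vanishes on $\ol A^{B_3}$. Apply the $\tau$-invariant functional $\nu\otimes(\nu\circ\tau)\otimes\nu'$ to the $\pi$-component of~\eqref{cyclic}.

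On the left, it kills $\be^\pi_{uv}$ and takes equal values on $\be^\pi_{uw}$ and $\be^\pi_{vw}=\tau\be^\pi_{uw}$, so the result is $0$. On the right, it kills the terms containing the symmetric form $\rho_i(x_{B_3})$. Since $\nu(\ol\rho_i)^2=\nu(\ol\rho_i)$, we obtain
\[\sum_{i\colon d_i=d}\lambda_i\,\nu(\ol\rho_i)=0,\qquad\text{where }\lambda_i=\sum_lt_{il}\,\nu'(\ol\psi_l).\]
This holds for every $\nu$, so $\sum_{d_i=d}\lambda_i\rho_i$ lies in $N^{B_1}$ and has small partition rank. By Lemma~\ref{additive}, the form $\sum_{d_i=d}\lambda_i\psi_i$ is the sum of a symmetric form and a form of small partition rank. Its image is $(\mathrm{id}\otimes\nu')(T_d)$.

Let $\nu'$ run over a basis of the annihilator of $\ol A^{B_3}$, and add the resulting symmetric forms and errors to the frame. Then $T_d\in\ol A\otimes\ol U+\ol U\otimes\ol A$. Do this for each even $d\geq4$. For the other values of $d$, the $\psi_i$ with $d_i=d$ are symmetric, so $T_d\in\ol A\otimes\ol U$ already.
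\end{proof}

Since $T$ is symmetric and the field is $\F_2$, the function $\nu\mapsto(\nu\otimes\nu)(T)$ is linear. It is therefore evaluation at a vector of $\ol U$. The contributions of $T_d$ and $T_{k-d}$ cancel for $d\neq m$, so this vector lies in $\ol U_m$. By Claim~\ref{conda}, it is killed by every $\nu$ that vanishes on $\ol A$. Hence it equals $\ol\rho$ for an exactly symmetric form $\rho\in A^{[m]}$.

The family $(\alpha_u-\Phi^\rho_u)$ has defects $c_{uv}+\kappa_{uv}$. It is reduced in the same frame, with tensor $T+\ol\rho\otimes\ol\rho$, and this tensor satisfies both \textbf{(a)} and \textbf{(b)}. By Proposition~\ref{raise} the family can be corrected to level $3$, and by Corollary~\ref{level3} the quantity $\dist(\alpha-\Phi^\rho)$ is small.
\end{proof}

\end{document}
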